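\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[numbers,sort&compress]{natbib}

\title[Vanishing of transport exponents]{A short proof of vanishing of transport exponents for long range operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Liu that one
good box at each scale, on each side of the origin, forces the transport
exponents of a long range operator to vanish. The proof consists of one
Schur complement and one contour integral.
\end{abstract}
\maketitle

\section{Introduction}

Damanik and Tcheremchantsev \cite{dt1,dt2} showed how to bound the
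spreading of an entire wavepacket by the growth of transfer matrices at
complex energies. For many ergodic Schr\"odinger operators with positive
Lyapunov exponents, their approach gives sub-polynomial growth of the
moments at every phase, see \cite{hj} and references therein. This
includes phases at which Anderson localization fails.

When the hopping has infinite range, transfer matrices are not
available. Jitomirskaya and Liu \cite{jl} found a substitute: a single
box in which the Green's function decays off the diagonal already acts
as a barrier. Combining this with Bourgain's estimates
\cite[Ch.~11]{bbook}, they proved that the transport exponents vanish
for long range quasiperiodic operators with large analytic potentials,
for Diophantine frequencies and all phases.

Their proof has two parts. In the first, three successive resolvent
expansions \cite[Lemmas 2.1--2.3]{jl}, each with its own case analysis,
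carry the decay from the box to a half-line and then to the whole line.
In the second, the result is converted into a dynamical bound by the
Parseval formula, the Combes--Thomas estimate, and the monotonicity of
the transport exponents in the order of the moment.

Later work has strengthened the conclusion to power-logarithmic bounds.
Shamis and Sodin \cite{ss} and Liu \cite{liu} obtained them in any
dimension, from different inputs: a small measure of resonant energies
in \cite{ss}, and a sublinear number of bad boxes in \cite{liu}. Closest
to this note is the work of Bradshaw, de Jong, Liu, Wang, Wang and Yang
\cite[Theorem 3.1]{six}, who derived power-logarithmic bounds on the
time-averaged moments from one box with exponential decay. They quote
the first part of the proof in \cite{jl} as a lemma, and keep the
Parseval formula and the Combes--Thomas estimate. The logarithmic scale
cannot be improved in general \cite{lw}.

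The purpose of this note is to simplify both parts. We replace the three
expansions by one observation: eliminating the box leaves an operator
that is block diagonal up to a small error in norm. No half-line Green's
functions and no case analysis are needed. We then apply Cauchy's
formula on a rectangle so thin that this one estimate covers all four
sides. The Parseval formula, the Combes--Thomas estimate and the
monotonicity are not used, nor is any ballistic bound.

The tools themselves are known. The barrier idea is that of \cite{jl}.
The Schur complement (Feshbach map) is classical; Jiang and Shi \cite{js}
recently used it together with barriers to prove localization for random
long range operators. Replacing the Parseval formula by a contour
integral is due to \cite[Lemmas 1 and 2]{dt2}, where three sides of the
rectangle are handled by the Combes--Thomas estimate; see also
\cite{ss}. The final cut of the moment at a logarithmic scale is as in
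\cite{ss,liu,six}.

We turn to the precise statement. Let $H=A+V$ act on $\ell^2(\Z)$ by
\begin{equation}\label{op}
(Hu)_n=\sum_{k\in\Z}a_{n-k}u_k+V_nu_n,
\end{equation}
with $V$ real and bounded, $a_{-n}=\overline{a_n}$, and
$|a_n|\leq A_1e^{-a|n|}$ for some $a,A_1>0$. For $p>0$, the averaged
moments and the upper transport exponents of $\phi\in\ell^2(\Z)$ are
\begin{align}
\langle|X|_\phi^p\rangle(T)&=\frac2T\int_0^\infty e^{-2t/T}
\sum_{n\in\Z}|n|^p|(e^{-itH}\phi,\delta_n)|^2\,dt,\label{mom}\\
\beta_\phi^+(p)&=\limsup_{T\to\infty}
\frac{\ln\langle|X|_\phi^p\rangle(T)}{p\ln T}.\nonumber
\end{align}

Fix $K$ with $\sigma(H)\subset[-K+1,K-1]$, and write $G(z)=(H-z)^{-1}$.
For $\Lambda\subset\Z$, let $R_\Lambda$ be the projection onto
$\ell^2(\Lambda)$. For an interval $I\subset\Z$ with $|I|$ sites, let
$G_I(z)$ be the inverse of $R_I(H-z)R_I$ on $\ell^2(I)$, extended by
zero to $\ell^2(\Z)$. Given $\delta>0$, we call $I$ {\it good at $z$} if
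\begin{equation}\label{good}
|G_I(z)(m,n)|\leq e^{-|I|^\delta}
\quad\text{for all } m,n\in I \text{ with } |m-n|\geq\tfrac1{20}|I|.
\end{equation}
The following is the main theorem of \cite{jl}, together with the
quantitative bound that our proof gives.

\begin{theorem}\label{main}
Let $H$ be as in \eqref{op}, and let $\delta,N_0>0$. Assume that for
every $z=E+i\varepsilon$ with $|E|\leq K$, $0<\varepsilon\leq\delta$,
and every $N>N_0$, each of the segments $[-\frac N2,-\frac N4]$ and
$[\frac N4,\frac N2]$ contains an interval $I$ that is good at $z$ and
has $|I|\geq N^\delta$. Then for every compactly supported $\phi$ and
every $p>0$ there is a constant $C$ such that
\begin{equation}\label{log}
\sum_{n\in\Z}|n|^p|(e^{-itH}\phi,\delta_n)|^2
\leq C\big(\ln(2+t)\big)^{p/\delta^2}\quad\text{for all }t\geq0.
\end{equation}
In particular, $\beta_\phi^+(p)=0$.\footnote{As usual, we disregard the
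trivial case in which $e^{-itH}\phi$ stays proportional to $\delta_0$,
so that the moments vanish identically. In all other cases
$\beta_\phi^+(p)\geq0$ holds automatically. Indeed, by Wiener's theorem,
$\liminf_{T\to\infty}\langle|X|_\phi^p\rangle(T)\geq
\|\phi\|^2-\sum_E|(\chi_{\{E\}}(H)\phi,\delta_0)|^2>0$.}
\end{theorem}

\begin{remark}
As in \cite{jl}, the interval $I$ may depend on $z$ and $N$ in any way,
and nothing is assumed about $\|G_I(z)\|$.
\end{remark}

One point of wording needs comment. In the statement in \cite{jl}, the
two segments are joined by ``or''. The proof there places $I$ between
the support of $\phi$ and the site being estimated, and then sums over
sites of both signs, so it uses both segments. The quasiperiodic
application supplies both, since only $o(N)$ of the boxes in $[-N,N]$
are bad. We have written the hypothesis accordingly. It has to be read
this way, because boxes on one side alone do not suffice.

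\begin{proposition}\label{oneside}
There is a bounded Schr\"odinger operator that satisfies the hypothesis
of Theorem \ref{main} for the segments $[\frac N4,\frac N2]$, with
$\delta=\frac12$, and has $\beta_{\delta_0}^+(p)\geq1$ for all $p>0$.
\end{proposition}

The example is given in the appendix. It plays no role in the proof of
the theorem.

\section{Proof of Theorem \ref{main}}

Once a box $I$ is eliminated, the effective hopping across it is
$A-AG_IA$. A path that crosses $I$ in at most three steps must take a
step longer than $|I|/3$, and such steps are small both for $A$ and for
$G_I$. Thus the two sides of $I$ nearly decouple. Lemma \ref{barrier}
makes this precise.

Throughout this section, $C$ and $c$ are positive constants that depend
at most on $A_1,a,K,\delta,N_0,\phi$ and $p$. The hypothesis forces
$\delta<1$, since $N^\delta\leq|I|\leq\frac N4+1$ for all large $N$.

\begin{lemma}\label{barrier}
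Let $0<\eta\leq1$ and $\dist(z,[-K+1,K-1])\geq\eta$. If $I$ is good at
$z$, and the sites $j,n\notin I$ lie on opposite sides of $I$, then
\begin{equation*}
|G(z)(n,j)|\leq C\eta^{-3}e^{-c|I|^\delta}.
\end{equation*}
\end{lemma}

\begin{proof}
Both $H$ and $R_IHR_I$ are self-adjoint with norm at most $K-1$, so
$\|G\|,\|G_I\|\leq\eta^{-1}$. Put $L=|I|$ and $J=\Z\setminus I$, and
consider the Schur complement
\begin{equation*}
S=R_J(A+V-z-AG_IA)R_J\quad\text{on }\ell^2(J).
\end{equation*}
For $f\in\ell^2(J)$, the equation $(H-z)u=f$ is equivalent to the pair
$R_Iu=-G_IAR_Ju$ and $SR_Ju=f$. Hence $S$ is invertible, and
\begin{equation}\label{schur}
S^{-1}=R_JGR_J,\qquad\|S^{-1}\|\leq\eta^{-1}.
\end{equation}

Let $A'$ and $G'$ be obtained from $A$ and $G_I$ by setting to zero all
entries $(x,y)$ with $|x-y|>L/3$. Then $\|A\|,\|A'\|\leq\sum_k|a_k|\leq C$,
and
\begin{equation*}
\|A-A'\|\leq\sum_{|k|>L/3}|a_k|\leq Ce^{-aL/3},
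\qquad \|G_I-G'\|\leq Le^{-L^\delta}.
\end{equation*}
The last bound holds because $G_I-G'$ is an $L\times L$ matrix whose
entries are at most $e^{-L^\delta}$ in modulus, by \eqref{good}. Let
\begin{equation*}
S'=R_J(A'+V-z-A'G'A')R_J.
\end{equation*}
Since
\begin{equation*}
AG_IA-A'G'A'=(A-A')G_IA+A'G_I(A-A')+A'(G_I-G')A',
\end{equation*}
we have
\begin{equation}\label{close}
\|S-S'\|\leq C\eta^{-1}\|A-A'\|+C\|G_I-G'\|\leq C\eta^{-1}e^{-cL^\delta}.
\end{equation}

Now $S'(x,y)=0$ for $|x-y|>L$, while the two half-lines that make up $J$
are at distance $L+1$. So $S'$ commutes with the projection $P$ onto the
half-line that contains $n$, and therefore
\begin{equation*}
PS^{-1}-S^{-1}P=S^{-1}\big((S-S')P-P(S-S')\big)S^{-1}.
\end{equation*}
As $P\delta_n=\delta_n$ and $P\delta_j=0$, the $(n,j)$ entry of the left
side is $S^{-1}(n,j)=G(n,j)$. By \eqref{schur} and \eqref{close}, the
right side has norm at most $C\eta^{-3}e^{-cL^\delta}$.
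\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $t\geq0$ and set $\eta=\delta/(1+t)$. Let $\Gamma$ be the positively
oriented boundary of the rectangle $|\Re z|\leq K$, $|\Im z|\leq\eta$.
By Cauchy's formula,
\begin{equation}\label{cauchy}
(e^{-itH}\phi,\delta_n)=-\frac1{2\pi i}\oint_\Gamma
e^{-itz}(G(z)\phi,\delta_n)\,dz.
\end{equation}
The length of $\Gamma$ is at most $4K+4$, and on $\Gamma$ we have
$|e^{-itz}|\leq e$ and $\dist(z,[-K+1,K-1])\geq\eta$. Since
$G_I(\bar z)=G_I(z)^*$, an interval that is good at $z$ is also good at
$\bar z$. So the hypothesis provides good intervals at every point of
$\Gamma$ other than $\pm K$.

Let $\phi$ be supported in $[-K_1,K_1]$, and let
$|n|>N_1:=\max\{N_0,4K_1\}$. For each $z\in\Gamma\setminus\{\pm K\}$,
take $N=|n|$ and choose the good interval $I$ on the same side of the
origin as $n$. It separates $n$ from the support of $\phi$, and
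$|I|\geq|n|^\delta$. Inserting Lemma \ref{barrier} into \eqref{cauchy},
we obtain
\begin{equation}\label{point}
|(e^{-itH}\phi,\delta_n)|\leq C(1+t)^3e^{-c|n|^{\delta^2}}
\quad\text{for }|n|>N_1.
\end{equation}

With this value of $c$, put $M=N_1+\big(\frac6c\ln(1+t)\big)^{1/\delta^2}$.
For $|n|>M$ we have $(1+t)^6\leq e^{c|n|^{\delta^2}}$. Using unitarity
for $|n|\leq M$ and \eqref{point} for $|n|>M$, we get
\begin{equation*}
\sum_{n\in\Z}|n|^p|(e^{-itH}\phi,\delta_n)|^2
\leq M^p\|\phi\|^2+C\sum_{n\in\Z}|n|^pe^{-c|n|^{\delta^2}},
\end{equation*}
which proves \eqref{log}. Finally, substitute $t=Ts$ in \eqref{mom} and
use $\ln(2+Ts)\leq\ln(2+T)+\ln(1+s)$. This gives
$\langle|X|_\phi^p\rangle(T)\leq C(\ln(2+T))^{p/\delta^2}$, and hence
$\beta_\phi^+(p)=0$.
\end{proof}

\begin{remark}
The decay of $a_k$ entered only through $\sum_k|a_k|$ and its tails. If
$a_k$ merely decays faster than every power, the same proof gives
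\eqref{point} with right side $C_r(1+t)^3|n|^{-r}$, for every $r>0$.
Taking $r>p+1$ and $M=N_1+(1+t)^{6/r}$ yields $\beta_\phi^+(p)\leq6/r$.
So the transport exponents vanish in this case too.
\end{remark}

\appendix
\section{Proof of Proposition \ref{oneside}}

\begin{proof}
Let $(Au)_n=u_{n+1}+u_{n-1}$ and $B_k=[k^2,(k+1)^2-1]$ for $k\geq1$. Set
$V_n=10$ if $n\in B_k$ with $k$ odd, and $V_n=0$ at all other sites.

For large $N$ and $k=\lceil\sqrt N/2\rceil$, the blocks $B_k$ and
$B_{k+1}$ lie in $[\frac N4,\frac N2]$, and each has at least $\sqrt N$
sites. For any $z$, on one of these two blocks the potential is a
constant $v$ with $|v-z|\geq5$. Call this block $I$. The Neumann series
in $R_IAR_I/(v-z)$ gives
\begin{equation*}
|G_I(z)(m,n)|\leq\frac15\sum_{r\geq|m-n|}\Big(\frac25\Big)^r
\leq\Big(\frac25\Big)^{|m-n|}.
\end{equation*}
So $I$ is good at $z$ with $\delta=\frac12$, once $N$ exceeds an
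absolute constant.

Now let $z=E+\frac iT$ with $|E|\leq1$ and $T\geq1$. The vector
$u=G(z)\delta_0$ is square summable and satisfies $u_{m+1}+u_{m-1}=zu_m$
for $m\leq-1$. Hence $u_{-n}=w^nu_0$ for $n\geq0$, where $w+w^{-1}=z$
and $|w|<1$. Write $w=e^{-s-i\theta}$ with $s>0$, so that
\begin{equation*}
E=2\cosh s\cos\theta,\qquad T^{-1}=2\sinh s\sin\theta.
\end{equation*}
The first equation gives $|\cos\theta|\leq\frac12$, so
$|\sin\theta|\geq\frac12$. The second then gives $s\leq\sinh s\leq1/T$.
Therefore
\begin{equation*}
\sum_{n\in\Z}|n|^p|u_n|^2\geq|u_0|^2\sum_{n\geq1}n^pe^{-2n/T}
\geq cT^{p+1}|u_0|^2,
\end{equation*}
with $c=c(p)>0$. By the Parseval formula,
\begin{align*}
\langle|X|_{\delta_0}^p\rangle(T)
&=\frac1{\pi T}\int_{-\infty}^\infty\sum_{n\in\Z}|n|^p
|G(E+\tfrac iT)(n,0)|^2\,dE\\
&\geq\frac c\pi\,T^p\int_{-1}^1|G(E+\tfrac iT)(0,0)|^2\,dE.
\end{align*}
Both $G(z)(0,0)$ and $-1/G(z)(0,0)$ map the upper half-plane
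analytically into itself, so both have finite boundary values at almost
every $E$. Thus the boundary values of $G(z)(0,0)$ are nonzero almost
everywhere. By Fatou's lemma, the last integral has a positive lower
limit as $T\to\infty$, and $\beta_{\delta_0}^+(p)\geq1$ follows.
\end{proof}

\end{document}
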